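\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Td}{Td}

\title[The Jordan property of Ham]{The Jordan property of Ham without the classification of finite simple groups}
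\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\omega)$ be a closed connected symplectic manifold of dimension $2n$.
Mundet i Riera proved that every finite group of Hamiltonian diffeomorphisms
of $X$ has an abelian subgroup with at most $n$ generators whose index is
bounded in terms of the cohomology ring of $X$. We give a short proof of this
theorem and of his companion results on symplectomorphisms. Unlike the earlier
proofs, it does not use the classification of finite simple groups.

There are two main steps. First, by the fixed point formula, a finite $p$-group
acting on a closed almost complex manifold has an orbit whose size is bounded by
a function of the dimension and of any nonzero index of an equivariant bundle.
Second, by ordinary character theory, a finite group whose abelian subgroups have
bounded rank and bounded automizers has an abelian subgroup of bounded index.
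\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $(X,\omega)$ be a closed symplectic manifold, and write
$\Ham(X,\omega)\subseteq\Symp(X,\omega)$ for its groups of Hamiltonian and of
symplectic diffeomorphisms. Our subject is how close to abelian their finite
subgroups must be.

Following Popov \cite{Po}, a group is called Jordan if its finite subgroups have
abelian subgroups of uniformly bounded index. As in \cite{M1}, we call it
$(C,d)$-Jordan if these abelian subgroups can be chosen with index at most $C$ and
with $d$ generators. Jordan proved that $\GL(n,\CC)$ has this property, and Ghys
asked the same about diffeomorphism groups of closed manifolds. Csik\'os, Pyber
and Szab\'o \cite{CPS1} showed that the answer is negative for $T^2\times S^2$.
The survey \cite{M3} describes what is known.

\subsection{Hamiltonian diffeomorphisms}
Our purpose is to give a simpler proof of the following theorem of Mundet i Riera
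\cite[Theorem 1.1]{M1}. Throughout, $H^*(X)$ is the integral cohomology ring.

\begin{theorem}\label{thm:ham}
If $(X,\omega)$ is a closed connected symplectic manifold of dimension $2n$, then
$\Ham(X,\omega)$ is $(C,n)$-Jordan for a constant $C$ determined by $H^*(X)$.
\end{theorem}

We know of two earlier proofs that $\Ham(X,\omega)$ is Jordan. The one in \cite{M1}
lifts the action to a line bundle, proves a fixed point theorem for $p$-groups by a
long localization argument in integral equivariant cohomology, and then applies a
criterion of Mundet i Riera and Turull \cite{MT}. The one in \cite{M2} combines the
Arnold conjecture, the bound on the number of stabilizers in \cite{CMPS}, and results
from the solution \cite{CPS2} of the modified Ghys conjecture. (It also gives a point
fixed by the abelian subgroup, which we do not recover.) Both proofs depend on the
classification of finite simple groups.

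We keep the line bundle from \cite{M1} and replace the other two steps by Theorems
\ref{thm:orbit} and \ref{thm:tame} below, which we prove in full. We take as known
the Atiyah--Segal--Singer formula, the Smith inequality and textbook finite group
theory. As in \cite{M1}, we also use the topological rigidity of Hamiltonian loops.
Its only role is to make $C$ independent of $\omega$ when $b_1(X)\ne0$; see Remark
\ref{rmk:soft}.

\subsection{Symplectomorphisms}
The same argument proves Theorems 1.3, 1.4 and 1.6 of \cite{M1}. We write
$\Diff(X,J)$ for the group of diffeomorphisms preserving an almost complex structure $J$.

\begin{theorem}\label{thm:symp}
Let $X$ be a closed connected $2n$-manifold with $b_1(X)=0$, and suppose that some
class in $H^2(X;\RR)$ has nonzero $n$-th power. There is a constant $C$, determined by
$H^*(X)$, such that $\Diff(X,J)$ and $\Symp(X,\omega)$ are $(C,n)$-Jordan for every
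almost complex structure $J$ and every symplectic form $\omega$ on $X$.
\end{theorem}

\begin{theorem}\label{thm:nil}
Let $(X,\omega)$ be a closed symplectic manifold. Every finite subgroup of
$\Symp(X,\omega)$ has a subgroup $N$ with $[[N,N],N]=1$ whose index is bounded in
terms of $H^*(X)$.
\end{theorem}

\subsection{Orbits of finite $p$-groups}
For a virtual complex vector bundle $a$ on a closed almost complex manifold $X$, put
$\ind(a)=\int_X\ch(a)\Td(X)\in\ZZ$.

\begin{theorem}\label{thm:orbit}
Let a finite $p$-group $P$ act, not necessarily effectively, on a closed connected
almost complex $2n$-manifold $(X,J)$, preserving $J$. If $a\in K_P(X)$ and
$d=\ind(a)\neq0$, then some orbit of $P$ has at most $(2^{n^2}|d|)^{2^n}$ points.
\end{theorem}

This takes the place of Sections 2--5 of \cite{M1}. Applied to $a=\lambda_{-1}E^*$,
where $E$ has complex rank $n$, it gives the small orbit in \cite[Theorem 1.11]{M1},
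with a bound that no longer involves $H^*(X)$.

The use of $p$-adic valuations in the fixed point formula goes back to Atiyah and
Bott \cite{AB}. Gettig \cite{G} has recently used it to obtain congruences modulo $p$
for indices, when a $p$-group acts without fixed points. For abelian $p$-groups there
are sharper results of Browder \cite{Br} and, on projective varieties, of Koll\'ar
and Zhuang \cite{KZ}.

\subsection{Finite groups with small automizers}
The automizer of a subgroup $A$ of $G$ is $\Aut_G(A)=N_G(A)/C_G(A)$. We call a finite
group $G$ {\bf $B$-tame} if every abelian subgroup $A\subseteq G$ can be generated by
$B$ elements and satisfies $|\Aut_G(A)|\le B$.

\begin{theorem}\label{thm:tame}
Every $B$-tame group has an abelian subgroup whose index is bounded in terms of $B$.
\end{theorem}

Zassenhaus \cite{Z} proved that a finite group is abelian if all its abelian subgroups
have trivial automizer. Theorem \ref{thm:tame} can be deduced from \cite{MT}, and so
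from the classification; what is new is the proof. The idea is to find an almost
abelian subgroup $H$, and about $|H|$ irreducible characters of $G$ that nearly vanish
off the conjugates of $H$. Each of them turns out to have degree at least a constant
times $[G:H]$. The identity $\sum\chi(1)^2=|G|$ then bounds $[G:H]$. The model for
this is Suzuki's use of exceptional characters in \cite{Su}.

\subsection{Contents}
Theorem \ref{thm:orbit} is proved in Section \ref{s:orbits}. In Section
\ref{s:automizers} we show that small orbits imply tameness. Section \ref{s:tame},
which involves no geometry, proves Theorem \ref{thm:tame}. Section \ref{s:lift}
supplies the equivariant line bundle, and Section \ref{s:main} proves Theorems
\ref{thm:ham}, \ref{thm:symp} and \ref{thm:nil}.

\subsection{Conventions}
Manifolds and actions are smooth. We write $x^g=g^{-1}xg$. For an abelian group $A$ we
put $A^{[e]}=\{a^e\mid a\in A\}$ and $\widehat A=\Hom(A,\CC^*)$. If $A$ has $r$
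generators, then $[A:A^{[e]}]$ divides $e^r$.

A generalized character is an integer combination of characters. The norm on functions
on $G$ is $\|f\|^2=|G|^{-1}\sum_g|f(g)|^2$, so a nonzero generalized character has norm
at least $1$.

If $D\subseteq\Gamma$ is an abelian subgroup of finite index $\nu$, the transfer
$V:\Gamma\to D$ is a homomorphism, and $V(g)$ is a product of elements of $D$ conjugate
to powers $g^{\nu_i}$ with $\sum\nu_i=\nu$ \cite[Chap.~5]{I1}. In particular, if $D$ is
central then $g\mapsto g^\nu$ is a homomorphism $\Gamma\to D$.

\section{Small orbits of finite $p$-groups}\label{s:orbits}

\subsection{The fixed point formula}
Let a finite group $P$ act on a closed almost complex manifold $(X,J)$, preserving $J$.
The Dirac operator of $J$ twisted by $a\in K_P(X)$ has an equivariant index $\chi_a$,
which is a generalized character of $P$. The formula of Atiyah, Segal and Singer
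\cite{ASe,ASi} (see \cite{Du} for the almost complex case) reads
\begin{equation}\label{eq:ASS}
\chi_a(g)=\sum_F I_F,\qquad
I_F=\int_F\frac{\ch_g(a|_F)\,\Td(F)}{\ch_g(\lambda_{-1}N_F^*)}.
\end{equation}
Here $F$ runs over the components of $X^g$, $N_F$ is the normal bundle,
$\lambda_{-1}=\sum(-1)^j\Lambda^j$, and $\ch_g(V)=\sum_\zeta\zeta\ch(V_\zeta)$, where
$V_\zeta$ is the $\zeta$-eigenbundle of $g$. In particular $\chi_a(1)=\ind(a)$.

\subsection{Proof of Theorem \ref{thm:orbit}}
Extend the $p$-adic valuation $v$, with $v(p)=1$, to the algebraic numbers. We shall
repeatedly use that a finite sum has a term whose valuation is at most that of the sum.
Put $d_p=p^{v(d)}$. We prove by induction on $n$ that some orbit has at most
$(2^{n^2}d_p)^{2^n}$ points. The case $n=0$ is trivial, so let $n\ge1$.

\smallskip\noindent{\bf Step 1: reduction to an effective action.}
Let $K$ be the kernel of the action on $X$. By Clifford's theorem, the restrictions to
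$K$ of two irreducible characters of $P$ are either proportional or orthogonal. Collect
the constituents of $\chi_a$ with proportional restrictions, so as to write $\chi_a$ as
a sum of generalized characters. One summand $f$ satisfies $v(f(1))\le v(d)$, and one
irreducible constituent $\psi$ of $f$ satisfies $v(\psi(1))\le v(d)$. By Clifford's
theorem again, $\psi|_K$ is $e$ times a sum of distinct irreducible characters of a
common degree $l$, and $e$ divides $\psi(1)$.

Let $b\in K_{P/K}(X)$ be the $K$-invariant part of $a\otimes\overline\psi$. Since $K$
acts trivially on $X$, taking $K$-invariants commutes with taking the index. Hence
$$\ind(b)=\la\chi_a,\psi\ra_K=\la f,\psi\ra_K
=\frac{f(1)}{\psi(1)}\la\psi,\psi\ra_K=\frac{f(1)\,e}{l},$$
and $v(\ind b)\le2v(d)$. From now on we write $P$ for $P/K$.

\smallskip\noindent{\bf Step 2: descent to a fixed component.}
If $|P|$ divides $\ind(b)$, then every orbit has at most $d_p^2$ points and we are done.
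Otherwise, consider the sum over conjugacy classes
$$\ind(b)+\sum_{[g]\ne1}[P:C_P(g)]\,\chi_b(g)=|P|\la\chi_b,1\ra .$$
Its valuation exceeds $v(\ind b)$, so some $g\neq1$ has
$v([P:C_P(g)]\chi_b(g))\le2v(d)$. The group $C_P(g)$ permutes the components of $X^g$
and preserves the terms $I_F$ of $\chi_b(g)$. So there is a component $F$, with
stabilizer $Q\subseteq C_P(g)$, such that
\begin{equation}\label{eq:IF}
v([P:Q]\,I_F)\le2v(d).
\end{equation}
As $g$ acts nontrivially and $X$ is connected, $\dim F=2k$ with $k<n$.

Let $\mathcal R\subseteq H^*(F;\CC)$ be the ring generated by the algebraic integers
and the Chern characters of $Q$-equivariant bundles on $F$. Since $Q$ commutes with $g$,
this ring contains $\ch_g(b|_F)$ and $y=\ch_g(\lambda_{-1}N_F^*)$. The degree zero part
$y_0$ of $y$ is a product of $n-k$ numbers $1-\zeta$, where $\zeta\ne1$ is a root of
unity of $p$-power order. Each has valuation at most $1/(p-1)$, so
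$v(y_0^{k+1})\le n^2/(p-1)$. From $(y_0-y)^{k+1}=0$ we get $y_0^{k+1}/y\in\mathcal R$.
Therefore $y_0^{k+1}I_F$ is a combination, with algebraic integer coefficients, of indices
of elements of $K_Q(F)$. By \eqref{eq:IF} and the inequality $p^{1/(p-1)}\le2$, one of
these indices $d'$ is nonzero and satisfies
$$[P:Q]\,d'_p\le2^{n^2}d_p^2 .$$
The induction hypothesis for the action of $Q$ on $F$ now gives a $P$-orbit of size at most
$$[P:Q]\,(2^{k^2}d'_p)^{2^k}\le\bigl(2^{n^2}[P:Q]\,d'_p\bigr)^{2^{n-1}}
\le(2^{n^2}d_p)^{2^n}.$$
This completes the proof. \qed

\section{From small orbits to small automizers}\label{s:automizers}

In this section $(X,J)$ is a closed connected almost complex $2n$-manifold and
$G\subset\Diff(X,J)$ is finite. The Smith inequality \cite[Chap.~III]{Bo} says that
$\dim H^*(X^P;\FF_p)\le\dim H^*(X;\FF_p)$ for every $p$-subgroup $P\subseteq G$. Thus $X^P$
has at most $\beta=\max_p\dim H^*(X;\FF_p)$ components. The idea of letting a normalizer
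permute the weights along these components is taken from \cite{M1}.

\begin{lemma}\label{lem:weights}
Let $A\subseteq G$ be an abelian $p$-subgroup with an orbit of at most $c$ points. Then
$A^{[c!]}$ has $n$ generators, $A$ has $r=n+c$ generators, and
$$|\Aut_G(A)|\le B_0:=(n\beta)!\,(c!)^{r^2}.$$
\end{lemma}

\begin{proof}
Put $e=c!$ and choose $x$ with $[A:A_x]\le c$. The stabilizer $A_x$ contains $A^{[e]}$
and acts faithfully on $T_xX\simeq\CC^n$. This proves the claims about generators.

At most $n\beta$ characters of $A^{[e]}$ occur in the tangent spaces at its fixed points.
They separate the elements of $A^{[e]}$, and $N_G(A)$ permutes them. So a subgroup of index
at most $(n\beta)!$ in $\Aut_G(A)$ acts trivially on $A^{[e]}$. An automorphism of $A$ that
is trivial on $A^{[e]}$ multiplies each generator by an element of order dividing $e$, and
so there are at most $e^{r^2}$ of them.
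\end{proof}

\begin{corollary}\label{cor:tame}
If every subgroup of $G$ of prime power order has an orbit of at most $c$ points, then
$G$ is $B$-tame for some $B$ depending only on $c$ and $H^*(X)$.
\end{corollary}

\begin{proof}
Let $A\subseteq G$ be abelian, with Sylow subgroups $A_p$. Then $A$ has $r$ generators,
and $\Aut_G(A)\subseteq\prod_p\Aut_G(A_p)$ has exponent dividing $B_0!$. A Sylow
$q$-subgroup of $\Aut_G(A)$ is a quotient of a $q$-subgroup $Q\subseteq G$. A maximal normal
abelian subgroup of $Q$ is its own centralizer in $Q$, so it has index at most $B_0$. It also
has $r$ generators. Hence the order of each Sylow subgroup of $\Aut_G(A)$ divides
$(B_0!)^{r+1}$, and so does $|\Aut_G(A)|$.
\end{proof}

\section{Tame groups}\label{s:tame}

Fix $B$ and a $B$-tame group $G$, and put $m=(B^B)!$. Subgroups of $G$ are $B$-tame too,
so the lemmas below apply to them with the same constants.

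\subsection{Sylow subgroups and transfer}
We begin with a standard argument about a variant of the Thompson subgroup.

\begin{lemma}\label{lem:sylow}
A Sylow $p$-subgroup $P$ of $G$ has a characteristic abelian subgroup $A=A(P)$ with the
following properties.
\begin{enumerate}
\item $[P:A]$ divides $m$.
\item If $U\subseteq A$ and $U^g\subseteq A$ for some $g\in G$, then conjugation by $g$
agrees on $U$ with an element of $\Aut_G(A)$.
\item For each $a\in A$, some Sylow $p$-subgroup of $C_G(a)$ contains and normalizes $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
A maximal normal abelian subgroup of $P$ is its own centralizer in $P$, so it has index at
most $B$. Let $Y=Y(P)$ be generated by all abelian subgroups of index at most $B$ in $P$, and
let $A$ be the centre of $Y$. At most $B$ of these subgroups suffice to generate $Y$. Their
intersection lies in $A$, so $[P:A]\le B^B$. This proves (1).

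If a Sylow $p$-subgroup $P'$ contains $Y$, then $Y\subseteq Y(P')$, and so $Y=Y(P')$ since the
orders agree. Hence every $p$-subgroup containing $Y$ normalizes $A$, which gives (3). In (2),
both $Y$ and $Y^g$ lie in $C_G(U^g)$. By Sylow's theorem there is $c\in C_G(U^g)$ such that
$Y$ and $Y^{gc}$ lie in one Sylow $p$-subgroup of $G$. Then $Y^{gc}=Y$, so $gc$ normalizes $A$.
\end{proof}

The next lemma is a quantitative form of Burnside's transfer argument.

\begin{lemma}\label{lem:transfer}
For each $e\ge1$ there is a multiple $e'$ of $e$, depending only on $e$ and $B$, with the
following property. Let $a\in A=A(P)$, and suppose that the stabilizer of $a$ in $\Aut_G(A)$
acts trivially on $A^{[e]}$. Then $C_G(a)$ centralizes $A^{[e']}$.
\end{lemma}

\begin{proof}
Put $\Gamma=C_G(a)$, $D=A^{[e]}$ and $\mu=me^B$. The $p$-part of $[\Gamma:D]$ divides $\mu$.
Let $d\in D$. By Lemma \ref{lem:sylow}(2) with $U=\{a,d\}$, no other element of $D$ is
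$\Gamma$-conjugate to $d$. So the transfer $V:\Gamma\to D$ restricts on $D$ to the
$[\Gamma:D]$-th power map. By Lemma \ref{lem:sylow}(3), $D$ is central in a Sylow
$p$-subgroup of $\Gamma$.

Let $Q$ be a Sylow $q$-subgroup of $\Gamma$ with $q\ne p$. Then $Q\subseteq\Ker V$, so the
Frattini argument gives $x\in N_\Gamma(Q)$ with $V(x)=V(d)$. Replacing $x$ by its $p$-part,
we may assume that $x$ is a $p$-element. Then $x^\mu$ is $\Gamma$-conjugate to some $d'\in D$.
From $V(d')=V(d^\mu)$ we get $(d')^\mu=d^{\mu^2}$, so $x^{\mu^2}$ is $\Gamma$-conjugate to
$d^{\mu^2}$.

The element $x^{m!}$ acts trivially on $A(Q)$ and on $Q/A(Q)$. Its order is prime to $q$, so it
centralizes $Q$. Thus $d^{\mu^2m!}$ centralizes a Sylow $q$-subgroup of $\Gamma$ for every
prime $q$, including $p$, and is therefore central in $\Gamma$. Take $e'=e\mu^2m!$.
\end{proof}

\subsection{Regular elements}
We now construct a subgroup of $G$ that behaves like a maximal torus in a compact Lie group.
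We first treat one prime.

\begin{lemma}\label{lem:one-prime}
For each $K\ge2$ there is an integer $M$, depending only on $B$ and $K$, such that every Sylow
subgroup $P$ of $G$ has a characteristic abelian subgroup $D$ of index dividing $M$ with the
following properties. Put $\nu=[C_G(D):D]$.
\begin{enumerate}
\item There are at most $B$ subgroups $S\subseteq D$, each with
$[D^{[\nu]}:D^{[\nu]}\cap S]\ge K$, such that $C_G(a)=C_G(D)$ for all $a\in D$ outside their union.
\item If $\Aut_G(D)=1$, then $D$ is central in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup, $A=A(P)$ and $W=\Aut_G(A)$. In the notation of Lemma
\ref{lem:transfer}, define $e_0=1$ and $e_{j+1}=m\,(e_j')^{B+1}K!$. The kernels $W_j$ of the
actions of $W$ on $A^{[e_j]}$ increase with $j$, so $W_j=W_{j+1}$ for some $j<B$. Put
$D=A^{[e'_j]}$ and $M=e_B$. Both $[P:D]$ and the $p$-part of $\nu$ divide $m(e'_j)^B$. Hence
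$[P:D]$ divides $M$, and $D^{[\nu K!]}\supseteq A^{[e_{j+1}]}$.

For $w\in W\setminus W_j$, let $S_w\subseteq D$ be the subgroup fixed by $w$. If
$D^{[\nu]}\cap S_w$ had index less than $K$ in $D^{[\nu]}$, then $w$ would act trivially on
$D^{[\nu K!]}$, contradicting $w\notin W_{j+1}$. If $a\in D$ lies in no $S_w$, then $C_G(a)$
centralizes $D$ by Lemma \ref{lem:transfer}. This proves (1). If $\Aut_G(D)=1$, then
$W=W_{j+1}=W_j$, so there are no subgroups $S_w$ and we may take $a=1$.
\end{proof}

\begin{lemma}\label{lem:torus}
Let $K\ge2$, and let $M$ be as above. There are a subgroup $H\subseteq G$ and an integer $\nu$
with the following properties.
\begin{enumerate}
\item The map $h\mapsto h^\nu$ is a homomorphism from $H$ onto a central subgroup $Z$ of $H$,
and $[H:Z]\le M^{B+1}$.
\item There are at most $B^2$ subgroups of $Z$, each of index at least $K$, such that
$C_G(z)=H$ for all $z\in Z$ outside their union.
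\end{enumerate}
\end{lemma}

\begin{proof}
We define abelian subgroups $T_i$, with centralizers $G_i=C_G(T_i)$, starting from $T_0=1$.
Apply Lemma \ref{lem:one-prime} to the Sylow subgroups of $G_{i-1}$. If one of them yields a
subgroup $D_i$ that is not central in $G_{i-1}$, put $T_i=T_{i-1}D_i$. Otherwise stop.

By the Frattini argument, $N_G(T_{i-1})\cap N_G(D_i)$ induces all of $\Aut_G(T_{i-1})$. This
group normalizes $T_i$. By Lemma \ref{lem:one-prime}(2), one of its elements centralizes
$T_{i-1}$ but not $D_i$. Hence $|\Aut_G(T_i)|\ge2|\Aut_G(T_{i-1})|$, and the process stops at
some $T_k$ with $k\le\log_2B$. Put $H=G_k$. Its centre $Z(H)$ contains every $D_i$, and the
stopping condition shows that $\nu_0=[H:Z(H)]$ divides $M$.

Put $\nu_i=[G_i:D_i]$ for $1\le i\le k$. By transfer, $h\mapsto h^{\nu_i}$ is a homomorphism
$H\to Z(H)$ for $0\le i\le k$, with values in $D_i$ if $i\ge1$. The integer
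$\nu=\gcd(\nu_0,\dots,\nu_k)$ is an integer combination of the $\nu_i$, so $h\mapsto h^\nu$ is
also a homomorphism $H\to Z(H)$. Its image $Z$ contains $Z(H)^{[\nu]}$, which gives (1).

For $i\ge1$, the map $z\mapsto a_i=z^{\nu_i/\nu}$ sends $Z$ onto a subgroup of $D_i$ containing
$D_i^{[\nu_i]}$. So the subgroups $S\subseteq D_i$ of Lemma \ref{lem:one-prime}(1) have preimages
of index at least $K$ in $Z$. If $z$ avoids these preimages for all $i$, then
$C_{G_{i-1}}(a_i)=G_i$ for all $i$. Inductively $C_G(z)\subseteq G_i$, so $C_G(z)=H$.
\end{proof}

\subsection{Exceptional characters}
Say that an irreducible character $\chi$ of $G$ is {\bf $\epsilon$-concentrated} on a subgroup $H$
if the sum of $|\chi(g)|^2$ over all $g$ with no conjugate in $H$ is at most $\epsilon|G|$.

\begin{lemma}\label{lem:exceptional}
For each $\epsilon>0$ there is a constant $C_1$, depending only on $B$ and $\epsilon$, and a
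subgroup $H\subseteq G$ with $[H:Z(H)]\le C_1$, such that at least $|H|/C_1$ irreducible characters
of $G$ are $\epsilon$-concentrated on $H$.
\end{lemma}

\begin{proof}
Put $\sigma=B^3$, $L=(2^\sigma B)^2$ and $\delta=2^\sigma\sqrt{B/K}$, where $K$ is chosen so large
that
$$B\sigma/K\le1/2,\qquad 2\delta<\min\{\epsilon,1/L\}.$$
Take $H$, $\nu$ and $Z$ from Lemma \ref{lem:torus}. Since $B^2<K$, some $z\in Z$ has centralizer
$H$. So $W=N_G(H)/H$ acts faithfully on $Z$, and $|W|\le B$. Let $Z_1,\dots,Z_s$, with $s\le\sigma$,
be the $W$-conjugates of the subgroups in Lemma \ref{lem:torus}(2), and put
$$R=\{h\in H\mid h^\nu\notin Z_1\cup\dots\cup Z_s\}.$$
This set is invariant under $N_G(H)$, and $|H\setminus R|\le\sigma|H|/K$. We regard the elements of
$\widehat Z$ as linear characters of $H$ through $h\mapsto h^\nu$.

For $h\in R$ we have $C_G(h^\nu)=H$. Hence $R\cap R^g=\emptyset$ unless $g\in N_G(H)$. Let $\Omega$
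be the union of the conjugates of $R$. If a class function $f$ on $H$ is supported on $R$, it follows
that $\Ind_H^Gf$ is supported on $\Omega$ and equals $\sum_{w\in W}f^w$ on $R$.

For an irreducible character $\chi$ of $G$ and $\lambda\in\widehat Z$, put
$$c_\chi(\lambda)=\la\chi,\Ind_H^G(\lambda\one_R)\ra_G=\la\chi\one_R,\lambda\ra_H .$$
This function of $\lambda$ is $W$-invariant, and Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_{\lambda\in\widehat Z}|c_\chi(\lambda)|^2\le\|\chi\one_R\|_H^2=|W|\,\|\chi\one_\Omega\|_G^2\le B .
\end{equation}

\smallskip\noindent{\bf Step 1: each $c_\chi(\lambda)$ is within $\delta$ of an integer.}
For each $j$ choose a character $\alpha_j$ of $Z/Z_j$, uniformly and independently at random. The
function $\phi=\prod_j(1-\alpha_j)$ on $H$ is supported on $R$, and its expectation is $\one_R$. Consider
the generalized character $\theta=\Ind_H^G(\lambda\phi)$. Writing $\alpha_I=\prod_{j\in I}\alpha_j$, we have
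$$c_\chi(\lambda)+\sum_{\emptyset\ne I\subseteq\{1,\dots,s\}}(-1)^{|I|}c_\chi(\lambda\alpha_I)
=\la\chi,\theta\ra\in\ZZ .$$
For $I\ne\emptyset$, the character $\alpha_I$ is uniformly distributed on a group of order at least $K$.
By \eqref{eq:bessel}, the expectation of $|c_\chi(\lambda\alpha_I)|$ is then at most $\sqrt{B/K}$. So for
some choice of the $\alpha_j$, the sum over $I$ has absolute value at most $\delta$.

\smallskip\noindent{\bf Step 2: for each $\lambda$, some $\chi$ has $|c_\chi(\lambda)|\ge1-\delta$.}
The numbers $\la\chi,\theta\ra$ are integers and $|\theta|\le2^\sigma B$ pointwise, so
$\sum_\chi|\la\chi,\theta\ra|\le\|\theta\|^2\le L$. Taking expectations gives
$\sum_\chi|c_\chi(\lambda)|\le L$. On the other hand,
$$\sum_\chi|c_\chi(\lambda)|^2=\|\Ind_H^G(\lambda\one_R)\|^2=\sum_{w\in W}\la\lambda\one_R,\lambda^w\ra_H
\ge1-\frac{B\sigma}K\ge\frac12,$$
because each term of the sum over $W$ is within $\sigma/K$ of $\la\lambda,\lambda^w\ra\in\{0,1\}$. Hence
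some $\chi$ has $|c_\chi(\lambda)|\ge1/(2L)>\delta$. By Step 1, $|c_\chi(\lambda)|\ge1-\delta$.

\smallskip\noindent{\bf Step 3: counting.}
Suppose that $\lambda$ has trivial stabilizer in $W$, and take $\chi$ from Step 2. Summing over the orbit
of $\lambda$ in \eqref{eq:bessel} gives $\|\chi\one_\Omega\|^2\ge(1-\delta)^2\ge1-\epsilon$. So $\chi$ is
$\epsilon$-concentrated on $H$.

An element $w\ne1$ of $W$ fixes no $z$ with $C_G(z)=H$. It therefore fixes at most $\sigma|Z|/K$ elements of
$Z$, and the same number of elements of $\widehat Z$. So at least $|Z|/2$ characters $\lambda$ have trivial
stabilizer. By \eqref{eq:bessel}, each $\chi$ arises from at most $4B$ of them. We may take $C_1=8BM^{B+1}$.
\end{proof}

\subsection{Degrees of concentrated characters}
A generalized character supported on a subgroup of an abelian group has degree divisible by the index of that
subgroup. We need a version for several subgroups.

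\begin{lemma}\label{lem:divide}
Let $A$ be a finite abelian group with $B$ generators, and let $E_1,\dots,E_B$ be mutually isomorphic subgroups.
If a generalized character $f$ of $A$ vanishes outside $\bigcup E_i$, then $[A:E_1]$ divides $C_0f(1)$, where
$C_0=((B^3)!)^{2B}$.
\end{lemma}

\begin{proof}
Identify each $E_i$ with the product of the groups of $e_j$-th roots of unity for $1\le j\le B$, where $e_{j+1}$
divides $e_j$. Put $e_j=1$ for $j>B$. Extend the coordinates $x_{i1},\dots,x_{iB}$ of $E_i$ to characters of $A$.
Given $t\in\ZZ^B$, put $\lambda_j=\prod_ix_{ij}^{t_i}$ for $j\le B$, and let $\lambda_{B+1},\dots,\lambda_{2B}$
generate $\widehat A$.

On $E_i$, the characters $\lambda_1,\dots,\lambda_B$ are expressed in the coordinates by a matrix of exponents
$\sum_kt_kM_{ik}$, where the $M_{ik}$ are integer matrices and $M_{ii}$ is the identity. Let $\Delta(t)$ be the
product of all leading principal minors of these $B$ matrices. It has degree at most $B^3$. In each minor a power
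of some $t_i$ has coefficient $1$, so $\Delta$ is primitive by Gauss's lemma. Let $\gamma$ be the greatest common
divisor of the values of $\Delta$ on $\ZZ^B$. In the basis $\prod_i\binom{t_i}{k_i}$, the coefficients of $\Delta$
are iterated differences of these values. So $\gamma$ divides all coefficients of the polynomial $(B^3)!\,\Delta$,
and hence divides $(B^3)!$. It is thus enough to show that $[A:E_1]$ divides $\Delta(t)^{2B}f(1)$ whenever
$\Delta(t)\ne0$.

Consider the character
$$h=\prod_{j=1}^{2B}\bigl(1+\lambda_j+\dots+\lambda_j^{|\Delta(t)|e_j-1}\bigr),
\qquad h(1)=\Delta(t)^{2B}|E_1| .$$
Let $1\ne a\in E_i$, and let $j$ be minimal with $\lambda_j(a)\ne1$. The coordinates $x_{il}(a^{e_j})$ with $l\ge j$
are trivial. Since $\lambda_l(a^{e_j})=1$ for $l<j$, Cramer's rule shows that the other coordinates have order
dividing $\Delta(t)$. Hence $a^{\Delta(t)e_j}=1$, and the $j$-th factor of $h$ vanishes at $a$. The generalized
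character $fh$ is therefore supported at the identity, so $|A|$ divides $f(1)h(1)$.
\end{proof}

\begin{lemma}\label{lem:degree}
Put $\epsilon=\frac12(mB4^B)^{-2}$ and $C_2=m^{B+1}C_0$. If an irreducible character $\chi$ of $G$ is
$\epsilon$-concentrated on a subgroup $H$, then $[G:H]$ divides $C_2\chi(1)$.
\end{lemma}

\begin{proof}
Fix a prime $p$ and a Sylow $p$-subgroup $P$ of $G$ containing a Sylow $p$-subgroup of $H$. Put $A=A(P)$,
$W=\Aut_G(A)$, $D=A\cap H$ and $E=\{a\in A\mid a^m\in D\}$. We claim that $\chi(a)=0$ for every $a\in A$ outside
$\bigcup_{w\in W}E^w$. To prove this we extend a generalized character from $P$ to $G$, in the manner of Brou\'e
and Puig \cite{BP}.

For each $w\in W$ choose $\xi_w\in\widehat A$ trivial on $D^w$ with $\xi_w(a^m)\ne1$. Let $f$ be the sum of the $|W|$
translates under $W$ of $\prod_w|1-\xi_w|^2$. This is a $W$-invariant generalized character of $A$. It vanishes on $D$,
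it is nonzero at $a^m$, and $0\le f\le B4^B$. For $g\in G$ with $p$-part $g_p$, define
$$\eta(g)=m\,f(b),\qquad\text{where $b\in A$ is conjugate to $g_p^{\,m}$.}$$
By Lemma \ref{lem:sylow}, such a $b$ exists and is unique up to $W$. If $g\in H$ we may take $b\in D$, so $\eta$ vanishes
on all conjugates of $H$.

The function $mf$, extended by zero to $P$, is an integer multiple of $\Ind_A^Pf$. Its composition with $x\mapsto x^m$
is $\eta|_P$, which is thus a generalized character, since Adams operations preserve generalized characters. As
$\eta(g)=\eta(g_p)$, the restriction of $\eta$ to every nilpotent subgroup of $G$ is a generalized character. By Brauer's
characterization of characters \cite[Theorem 8.4]{I2}, so is $\eta$. But
$$\|\chi\eta\|^2\le(mB4^B)^2\epsilon<1,$$
so $\chi\eta=0$. Since $\eta(a)\neq0$, the claim follows.

By Lemma \ref{lem:divide}, $|A|$ divides $C_0|E|\chi(1)$. Moreover $|P|$ divides $m|A|$, and $|E|$ divides $m^B|H|$.
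So $|P|$ divides $C_2|H|\chi(1)$ for every $p$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tame}}
Take $\epsilon$ from Lemma \ref{lem:degree}, and then $H$ from Lemma \ref{lem:exceptional}. We have
$$|G|=\sum_\chi\chi(1)^2\ge\frac{|H|}{C_1}\cdot\frac{[G:H]^2}{C_2^2}=|G|\,\frac{[G:H]}{C_1C_2^2}.$$
Hence $[G:H]\le C_1C_2^2$, and the abelian subgroup $Z(H)$ has index at most $C_1^2C_2^2$ in $G$. \qed

\section{Lifting to a line bundle}\label{s:lift}

The following lemma condenses what we need from \cite[\S6]{M1}, where both the connection with invariant curvature
and the appeal to Hamiltonian loops appear. We use the theorem of Lalonde, McDuff and Polterovich \cite{LMP}, proved
for all closed symplectic manifolds by McDuff \cite{McD}: if $\{\phi_\tau\}$ is a loop in $\Ham(X,\omega)$ and
$\gamma$ is a loop in $X$, then the torus $(\tau,s)\mapsto\phi_\tau(\gamma(s))$ is zero in $H_2(X;\QQ)$.

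\begin{lemma}\label{lem:lift}
Let $X$ be a closed connected manifold, let $t$ be the order of the torsion subgroup of $H_1(X;\ZZ)$, and let
$L=L_0^{\otimes t}$ for some complex line bundle $L_0$. Let $\Gamma\subset\Diff(X)$ be a finite group acting trivially
on $H^*(X;\RR)$. There is a homomorphism $\Phi:\Gamma\to(S^1)^{b_1(X)}$ with the following properties.
\begin{enumerate}
\item Every $p$-subgroup of $\Ker\Phi$ is the image of a finite $p$-group of bundle automorphisms of $L$.
\item If $\Gamma\subset\Ham(X,\omega)$ for a symplectic form $\omega$, then $\Phi$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
By averaging, $c_1(L_0)$ is represented by a $\Gamma$-invariant form. So $L_0$ has a unitary connection with
$\Gamma$-invariant curvature. Give $L$ the induced connection, with Chern form $\kappa$. For $g\in\Gamma$ the bundle
$g^*L\otimes L^{-1}$ is flat. Let $\Phi(g)$ be its holonomy:
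$$\Phi(g)(\gamma)=\hol_L(g\gamma)/\hol_L(\gamma).$$
This is the $t$-th power of a character of $H_1(X;\ZZ)$, so it lies in
$\Hom(H_1(X;\ZZ)/\text{torsion},S^1)\simeq(S^1)^{b_1(X)}$. We have
$\Phi(gh)(\gamma)=\Phi(g)(h\gamma)\,\Phi(h)(\gamma)$, and $h$ acts trivially on $H_1(X;\ZZ)/\text{torsion}$. Hence
$\Phi$ is a homomorphism.

Let $P\subseteq\Ker\Phi$ be a $p$-group. Each element of $P$ lifts to a unitary automorphism of $L$ preserving the
connection, uniquely up to a constant. These lifts form a central extension of $P$ by $S^1$. The transfer
$x\mapsto x^{|P|}$ to $S^1$ is already surjective on $S^1$. So its kernel maps onto $P$ and has order $|P|^2$. This
proves (1).

For (2), let $g\in\Gamma$ have order $k$, and let $\{g_\tau\}$ be a Hamiltonian isotopy from the identity to $g$. Let
$\Sigma$ be the cylinder swept out by a loop $\gamma$ under this isotopy, so that
$\Phi(g)(\gamma)=\exp(\pm2\pi i\int_\Sigma\kappa)$. The paths $\{g^jg_\tau\}$, for $0\le j<k$, join up to a loop in
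$\Ham(X,\omega)$, under which $\gamma$ sweeps out the torus $\sum_jg^j\Sigma$. The integral of $\kappa$ over this torus
vanishes by the theorem quoted above. It equals $k\int_\Sigma\kappa$ because $\kappa$ is invariant. So $\Phi(g)=1$.
\end{proof}

\section{Proofs of the main theorems}\label{s:main}

In this section ``bounded'' means bounded in terms of $H^*(X)$. We recall two standard facts. A finite group of
symplectomorphisms preserves an almost complex structure, namely the compatible one defined by an invariant metric.
Finite subgroups of $\GL(k,\ZZ)$ have order bounded in terms of $k$ (Minkowski), so every finite subgroup of $\Diff(X)$
has a subgroup of bounded index acting trivially on $H^*(X;\RR)$.

\subsection{The common argument}\label{ss:common}
Let $(X,J)$ be a closed connected almost complex $2n$-manifold on which the polynomial $u\mapsto\la u^n,[X]\ra$, for
$u\in H^2(X;\RR)$, is not identically zero. It is then nonzero at some integral class. Choose such a class $u$ with
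$|\la u^n,[X]\ra|$ minimal, and a line bundle $L_0$ with $c_1(L_0)=u$. For $L$ as in Lemma \ref{lem:lift}, the integer
$$d=\ind\bigl((L-1)^n\bigr)=t^n\la u^n,[X]\ra$$
is nonzero and bounded.

Let $\Gamma\subset\Diff(X,J)$ be a finite group acting trivially on $H^*(X;\RR)$, and put $G=\Ker\Phi$. By Lemma
\ref{lem:lift}(1) and Theorem \ref{thm:orbit} with $a=(L-1)^n$, every subgroup of $G$ of prime power order has an orbit
of at most $c=(2^{n^2}|d|)^{2^n}$ points. By Corollary \ref{cor:tame}, $G$ is $B$-tame for a bounded $B$. By Theorem
\ref{thm:tame}, $G$ has an abelian subgroup $A$ of bounded index. The subgroup $A^{[c!]}$ still has bounded index, and each
of its Sylow subgroups has $n$ generators by Lemma \ref{lem:weights}. Thus \emph{$G$ has an abelian subgroup of bounded
index with $n$ generators.}

\subsection{Proof of Theorems \ref{thm:ham} and \ref{thm:symp}}
A finite subgroup $\Gamma\subset\Ham(X,\omega)$ preserves some $J$ and acts trivially on cohomology. By Lemma
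\ref{lem:lift}(2) we have $G=\Gamma$, which proves Theorem \ref{thm:ham}.

In Theorem \ref{thm:symp} we may assume that the finite group $\Gamma$ preserves some $J$ and acts trivially on
$H^*(X;\RR)$. Then $G=\Gamma$ because $b_1(X)=0$. \qed

\begin{remark}\label{rmk:soft}
The classes in $H^2(X;\RR)$ that vanish on all tori swept out by Hamiltonian loops form a rational subspace. It contains
$[\omega]$, since Hamiltonian isotopies have zero flux. So it contains an integral class $u$ with $u^n\ne0$. With this
choice of $u$, the argument shows that $\Ham(X,\omega)$ is Jordan without using \cite{LMP,McD}, although the constant may
then depend on $\omega$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:nil}}
Passing to the subgroup that preserves each component of $X$, and treating the components separately, we may assume that
$X$ is connected. We may also assume that $\Gamma$ and $G$ are as in Subsection \ref{ss:common}. Then $G$ has a normal
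abelian subgroup $A_0$ of bounded index $k$ with $n$ generators. The subgroup $A$ generated by the $k$-th powers of all
elements of $G$ satisfies $A_0^{[k]}\subseteq A\subseteq A_0$. So $A$ is abelian, of bounded index in $G$, and normal in
$\Gamma$. Since $\Gamma/G$ embeds in $(S^1)^{b_1(X)}$, the group $\Gamma$ has a bounded number of generators.

By Lemma \ref{lem:weights}, applied in $\Gamma$, the centralizer in $\Gamma$ of each Sylow subgroup of $A$ has bounded index.
Since $\Gamma/G$ is abelian, the centralizer in $\Gamma$ of each element of $\Gamma/A$ has index at most $[G:A]$. A group with
boundedly many generators has boundedly many subgroups of a given bounded index. Hence the intersection $N$ of all these
centralizers has bounded index in $\Gamma$. By construction $[N,N]\subseteq A$ and $[A,N]=1$. \qed

\end{document}
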